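\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\bsv}{\boldsymbol{v}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\uni}{\mathbf{1}_{\mathrm{uni}}}

\begin{document}

\title{Melting crystal models and Toda equations\\
for finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generating function of factorizations of the identity into
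transpositions satisfies the Toda equation. We prove the corresponding
statement for the finite classical groups. For the general linear and
unitary groups, factorizations are counted according to the dimensions of
the fixed spaces of the factors. Their generating function is, up to an
explicit factor, the partition function of the melting crystal model with
external potentials, and so is governed by the 1D Toda hierarchy. If the
product is only required to be unipotent, the modified melting crystal
model and the Ablowitz-Ladik hierarchy appear instead. In odd
characteristic, factorizations into symplectic transvections and into
orthogonal reflections occupy alternate sites of a single Toda chain.
The resulting bilinear equations determine these numbers in all ranks.
\end{abstract}

\begin{flushleft}
2020 Mathematics Subject Classification: 05A15, 20C33, 37K10, 82B20\\
Key words: melting crystal, Hurwitz number, finite classical group,
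Lusztig symbol, Toda hierarchy, Ablowitz-Ladik hierarchy
\end{flushleft}

\section{Introduction}

This paper takes up the work of Nakatsu and Takasaki \cite{NT} and of
Takasaki \cite{T13} on the melting crystal model \cite{ORV}. The model is
a sum over partitions that depends on a parameter $q$ and on external
potentials. Its partition function is essentially a tau function of the
1D Toda hierarchy \cite{NT}. A modified model, attached to the resolved
conifold, solves the Ablowitz-Ladik hierarchy \cite{T13}.

In the limit $q\to1$ one knows what such a tau function counts. The
weights become the Plancherel measure of the symmetric groups, the
potentials become central characters, and the Taylor coefficients are
Hurwitz numbers \cite{OP}. In particular, let $h_{n,m}$ be the number of
$m$-tuples of transpositions in $S_n$ with product $1$, and put
$\calH(Q)=\sum h_{n,m}Q^n\beta^m/(n!\,m!)$. Then
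\begin{equation}
  (Q\partial_Q)^2\log\calH(Q)
  =Q\,\frac{\calH(e^\beta Q)\calH(e^{-\beta}Q)}{\calH(Q)^2}.
\label{Sn-Toda}
\end{equation}
This equation was conjectured by Pandharipande \cite{P} and proved by
Okounkov \cite{O}. We show that the case $q\neq1$ also has an enumerative
meaning: $q$ is the size of a finite field, and the symmetric groups are
replaced by the classical groups over that field.

Let $G$ be a classical group over $\FF_q$, of characteristic $p$. Let $K$
be the sum, in the group algebra, of all elements whose fixed space is a
hyperplane. For a central element $f=\sum f(g)g$ put
\begin{equation}
  \langle f\rangle_G=\frac{|G|_p}{|G|_{p'}}\,f(1),
\label{bracket}
\end{equation}
where $|G|_p$ and $|G|_{p'}$ are the $p$-part and the prime-to-$p$ part
of the order. Thus $\langle K^m\rangle_G$ is the normalized number of
factorizations of $1$ into $m$ reflections or transvections. For the
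general linear groups, the series
\[
  F(t)=\sum_{n\ge0}Q^n\left\langle
  \exp\left(tq^{1-n}\Bigl(K+\frac{q^n-1}{q-1}\Bigr)\right)
  \right\rangle_{\GL_n(q)}
\]
turns out to satisfy
\begin{equation}
  F(t)F''(t)-F'(t)^2=Qe^{(q-1)t}F(qt)F(t/q).
\label{GL-Toda-intro}
\end{equation}
This is the first member of a hierarchy. Theorem \ref{thm-crystal} treats
factors with fixed spaces of arbitrary dimensions, together with any
number of unipotent factors and commutators, for both $\GL_n(q)$ and
$\UU_n(q)$. The model of \cite{NT} is the case of no unipotent factor,
and the model of \cite{T13} is the case of one.

The symplectic and orthogonal groups show a new feature. The Toda equation
couples the two families. Let $q$ be odd and put
\begin{equation}
\begin{aligned}
  S_+(t)&=\sum_{n\ge0}Q^n
   \bigl\langle\cosh\bigl(tq^{-n}(1+K)\bigr)\bigr\rangle_{\Sp_{2n}(q)},\\
  S_-(t)&=\sum_{n\ge0}Q^n
   \bigl\langle\sinh\bigl(tq^{-n}(1+K)\bigr)\bigr\rangle_{\Sp_{2n}(q)},\\
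  P_\pm(t)&=1+\sum_{n\ge1}Q^n\Bigl(
   \bigl\langle e^{tq^{1/2-n}K}\bigr\rangle_{\OO^+_{2n}(q)}
   \pm\bigl\langle e^{tq^{1/2-n}K}\bigr\rangle_{\OO^-_{2n}(q)}\Bigr).
\end{aligned}
\label{SP-def}
\end{equation}
Theorem \ref{thm-SpO} states that
\begin{equation}
\begin{aligned}
  S_\pm S_\pm''-(S_\pm')^2&=\pm P_\pm(q^{1/2}t)P_\pm(q^{-1/2}t),\\
  P_\pm P_\pm''-(P_\pm')^2&=\pm q^{-1}Q\,S_\pm(q^{1/2}t)S_\pm(q^{-1/2}t).
\end{aligned}
\label{SpO-Toda}
\end{equation}
The key to the proof is to read a Lusztig symbol as a configuration of
particles on the set $\{\pm q^a\}$. The degree of the character is a
Vandermonde determinant. We show that the eigenvalue of $1+K$ or $K$ is,
up to normalization, the sum of the positions of the particles. The number
of particles is the lattice coordinate of the Toda chain. It is odd for
symplectic groups and even for orthogonal groups.

Several ingredients for $\GL_n(q)$ are known. Hildebrand \cite{Hi}
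computed the character ratios at a transvection. Lewis, Reiner and Stanton
\cite{LRS} and Lewis and Morales \cite{LM} counted factorizations of
regular elliptic elements into reflections and by fixed space dimensions.
The decomposition of the Plancherel measure into Schur measures appears in
Fulman \cite{Fu} and Dudko \cite{Du}. Euler products of hook sums were
used for character varieties by Hausel and Rodriguez-Villegas \cite{HRV},
and were related to local curves by Chuang, Diaconescu and Pan \cite{CDP}.
To our knowledge, the integrability of these counting problems is new, and
so is the coupled system (\ref{SpO-Toda}).

Our results have definite limits. For the symplectic and orthogonal groups
we assume that $q$ is odd, and we give an enumerative meaning only to the
first Toda flow. We also prove nothing about Brini's conjecture on the
descendant Gromov-Witten potential of the conifold \cite{Br}, which was
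one motivation of \cite{T13}.

The plan is the following. Section 2 defines the Hurwitz numbers and
collects the results of Deligne-Lusztig theory that we use. Section 3
treats the linear and unitary groups. Section 4 treats the symplectic and
orthogonal groups.

\section{Hurwitz numbers and characters}

\subsection{Hurwitz numbers}

We identify a class function $f$ on $G$ with the central element
$\sum f(g)g$. For an irreducible character $\chi$ put
\[
  \omega_\chi(f)=\frac1{\chi(1)}\sum_{g\in G}f(g)\chi(g),\qquad
  D_\chi=\frac{\chi(1)}{|G|_{p'}}.
\]
The Hurwitz number of genus $h$ with $l$ unipotent factors is
\[
  H_{h,l}(G;f_1,\ldots,f_m)=\frac1{|G|}\sum f_1(g_1)\cdots f_m(g_m).
\]
The sum is over all solutions of
\[
  [a_1,b_1]\cdots[a_h,b_h]\,u_1\cdots u_l\,g_1\cdots g_m=1
\]
in $G$ with $u_1,\ldots,u_l$ unipotent. Let $\uni$ be the characteristic
function of the unipotent elements. The Frobenius formula reads
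\begin{equation}
  H_{h,l}(G;f_1,\ldots,f_m)=\sum_\chi
  \left(\frac{D_\chi}{|G|_p}\right)^{2-2h}
  \omega_\chi(\uni)^l\prod_{i=1}^m\omega_\chi(f_i).
\label{Frobenius}
\end{equation}
In particular, the quantity (\ref{bracket}) is
$\langle f\rangle_G=\sum_\chi D_\chi^2\,\omega_\chi(f)$.
All generating functions below are formal power series in $Q$.

\subsection{Deligne-Lusztig characters}

The group $G$ is $\GL_n(q)$ or $\UU_n(q)$, or, with $q$ odd, one of
$\Sp_{2n}(q)$, $\SO_{2n+1}(q)$ and $\OO^\pm_{2n}(q)$. We call $n$ its
rank. Put $G^\circ=\SO^\pm_{2n}(q)$ in the last case and $G^\circ=G$
otherwise. For the first two families we write
\[
  v=\eta q,\qquad \eta=1\ \text{ for }\GL,\qquad \eta=-1\ \text{ for }\UU.
\]

A maximal torus $T=T_w$ is a product of cyclic groups $T_i$, one for each
cycle of an element $w$ of a Weyl group $W$.
\begin{itemize}
\item For $\GL$ and $\UU$ we have $W=S_n$, and a cycle of length $k$ has
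$|T_i|=\eta^k(v^k-1)$.
\item For the other groups, $W=W_n$ is the group of signed permutations.
A cycle of length $k$ and sign $\delta$ has $|T_i|=q^k-\delta$. Let
$\varepsilon(w)$ be the product of the signs of the cycles. In
$\SO^\pm_{2n}(q)$ only the $w$ with $\varepsilon(w)=\pm1$ occur.
\end{itemize}

Let $R_T^\theta$ be the Deligne-Lusztig character of $G^\circ$ attached to
a character $\theta=(\theta_i)$ of $T$. Put $R_w=R_{T_w}^1$. The Green
function $\calG_T=\calG_w$ is the restriction of $R_T^\theta$ to the
unipotent elements, extended by zero. It does not depend on $\theta$.
We use the following standard facts \cite{DL,GM}.

First, if $C_t$ denotes the connected centralizer of $t$, then
\begin{equation}
  \frac1{|G^\circ|}\sum_{g\in G^\circ}f(g)R_T^\theta(g)
  =\sum_{t\in T}\frac{\theta(t)}{|C_t|}
   \sum_{u\in C_t}f(tu)\,\calG_T^{C_t}(u).
\label{char-formula}
\end{equation}
Second, with $e(\cdot)=(-1)^{\FF_q\text{-rank}}$,
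\begin{equation}
  R_T^\theta(1)=e(G)e(T)\frac{|G^\circ|_{p'}}{|T|},\qquad
  \sum_u\calG_T(u)=\frac{|G^\circ|}{|T|}.
\label{degree}
\end{equation}
Third, if $G=G^\circ$ and $\varphi$ is a class function on $W$, the
orthogonality of Green functions gives
\begin{equation}
  f=\frac1{|W|}\sum_w\varphi(w)\calG_w
  \quad\Longrightarrow\quad
  \frac1{|G|}\sum_uf(u)\calG_w(u)=\frac{\varphi(w)}{|T_w|}.
\label{orthogonality}
\end{equation}

A class function supported on $G^\circ$ is called \emph{uniform} if it is
a linear combination of the $R_T^\theta$. For $\GL$ and $\UU$ every class
function is uniform. In general, the characteristic function of a
semisimple class is uniform, and so is that of the set of all rational
points of a geometric unipotent class \cite[Section 2.7]{GM}. We put
\[
  \hat f(T,\theta)=\frac1{R_T^\theta(1)}\sum_gf(g)R_T^\theta(g).
\]

\subsection{Jordan decomposition}

We use Lusztig's Jordan decomposition \cite{L84,L88}, extended to
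$\OO^\pm_{2n}(q)$ in \cite{AMR}. The irreducible characters $\chi$ of $G$
correspond to conjugacy classes of pairs consisting of a semisimple element
$s$ of the dual group and a unipotent character of its centralizer. The
groups $\Sp_{2n}$ and $\SO_{2n+1}$ are dual to each other. The other groups
are self-dual, and for $\OO^\pm_{2n}$ one takes $s\in\SO^\pm_{2n}$.

The centralizer is a product $G_1\times G'$, where $G_1$ is the classical
group of $\ker(s-1)$. Write the unipotent character as
$\chi_1\otimes\chi'$. We call $\chi_1$ the \emph{unipotent part} of
$\chi$. The other eigenspaces of $s$, together with $\chi'$, form the
\emph{remainder}. When $G$ runs over one family, the unipotent part and the
remainder vary independently, and their ranks add up to $n$. Here the two
types of even orthogonal groups count as one family.

The correspondence has two properties. The first is
\begin{equation}
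  D_\chi=D_{\chi_1}D_{\chi'}.
\label{D-product}
\end{equation}
For the second, note that the pairs $(T,\theta)$ attached to $s$ are
indexed by the tori of $G_1\times G'$, hence by pairs $w=(w_1,w')$. The
cycles of $w_1$ are exactly those with $\theta_i=1$. Up to a sign
independent of $w$,
\[
  \langle\chi,R_T^\theta\rangle
  =\langle\chi_1,R_{w_1}\rangle\langle\chi',R_{w'}\rangle,
\]
where all inner products are taken on the identity components.

If $f$ is uniform, we may replace $\chi$ in $\sum f(g)\chi(g)$ by its
projection to the uniform functions. The same is true in $\chi(1)$. Hence
\begin{equation}
  \omega_\chi(f)=\frac{\sum_wm(w)\hat f(w)}{\sum_wm(w)},\qquad
  m(w)=\langle\chi_1,R_{w_1}\rangle\langle\chi',R_{w'}\rangle
  \frac{e(T_w)}{|T_w|}.
\label{average}
\end{equation}
The weight $m$ is a product of a function of $w_1$ and a function of $w'$.
If $\hat f$ depends only on $w_1$, the sum over $w'$ cancels.

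\section{Linear and unitary groups}

\subsection{Melting crystal models}

In this section $G_n$ is $\GL_n(q)$ or $\UU_n(q)$. Let
$\bsv=(1,v,v^2,\ldots)$ denote the specialization $p_k\mapsto1/(1-v^k)$
of symmetric functions. For a partition $\lambda$ put
\[
  \kappa(\lambda)=2\sum_{(i,j)\in\lambda}(j-i),\qquad
  \Phi_k(\lambda)=\sum_{i\ge1}
  \bigl(v^{k(\lambda_i+1-i)}-v^{k(1-i)}\bigr).
\]
The conjugate partition $\lambda'$ satisfies
$s_{\lambda'}(\bsv)=v^{\kappa(\lambda)/2}s_\lambda(\bsv)$. Define
\begin{equation}
  Z_{h,l}(v;Q,\bst)=\sum_\lambda s_\lambda(\bsv)^{2-2h}
  v^{l\kappa(\lambda)/2}Q^{|\lambda|}
  \exp\Bigl(\sum_{k\ge1}t_k\Phi_k(\lambda)\Bigr).
\label{Z-def}
\end{equation}
The series $Z_{0,0}(q;qQ,\bst)$ and $Z_{0,1}(q;qQ,\bst)$ are the partition
functions $Z(0,\bst)$ and $Z'(0,\bst,\bszero)$ of \cite{T13}. The other
values of the discrete variable of \cite{T13} are obtained by rescaling
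the $t_k$ and multiplying by an elementary factor.

We write $(z;v)_d=\prod_{i=0}^{d-1}(1-zv^i)$ and
$\pi_b(x)=\prod_{i=0}^{b-1}(x-v^i)$. Since $h_a(\bsv)=1/(v;v)_a$,
\begin{equation}
  h_{a-b}(\bsv)=\frac{(-1)^bv^{-\binom b2}\pi_b(v^a)}{(v;v)_a}
  \qquad(a,b\ge0).
\label{h-pi}
\end{equation}
Suppose that $\lambda$ has at most $N$ rows, and put $a_i=\lambda_i+N-i$
and $x_i=v^{a_i}$. The Jacobi-Trudi formula and (\ref{h-pi}) give
\begin{equation}
  s_\lambda(\bsv)=\pm v^{-\binom N3}
  \frac{\Delta(x)}{\prod_i(v;v)_{a_i}},\qquad
  \Delta(x)=\prod_{i<j}(x_j-x_i).
\label{s-Vandermonde}
\end{equation}

\subsection{External potentials as central characters}

Let $d(g)=\dim\ker(g-1)$. In the unitary case the dimension is taken over
$\FF_{q^2}$. Using Gaussian binomial coefficients, define the class
functions
\begin{equation}
  B_j(g)=\binom{d(g)}{n-j}_{\!v},\qquad
  Y(y)=\sum_{j=0}^n\frac{(\eta y)^jv^{-j(n-j)}}{(vy;v)_j}\,B_j.
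\label{Y-def}
\end{equation}
For $\GL_n(q)$, the number $B_j(g)$ counts the subspaces of codimension
$j$ that $g$ fixes pointwise. The $B_j$ form a basis of the functions of
$d(g)$, and their coefficients in (\ref{Y-def}) are linearly independent.
Thus knowing $H_{h,l}(G_n;Y(y_1),\ldots,Y(y_m))$ is equivalent to knowing
the numbers of factorizations with prescribed $d(g_1),\ldots,d(g_m)$.

The unipotent part of a character $\chi$ is labelled by a partition
$\lambda$. Up to a sign independent of $w_1$, the multiplicity
$\langle\chi_1,R_{w_1}\rangle$ is the character value $\chi^\lambda(w_1)$
of the symmetric group \cite{GM}.

\begin{lemma}
\label{lem-Y}
If $\chi$ has unipotent part $\lambda$, then
\begin{equation}
  \omega_\chi(Y(y))=\prod_{i\ge1}\frac{1-yv^{1-i}}{1-yv^{\lambda_i+1-i}}
  =\exp\Bigl(\sum_{k\ge1}\frac{y^k}k\Phi_k(\lambda)\Bigr).
\label{Y-eigenvalue}
\end{equation}
\end{lemma}

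\begin{proof}
We begin with the class function $E(g)=(z;v)_{d(g)}$. For a unipotent
element $u$ of $G_a$ one has
\begin{equation}
  E(u)=\frac1{a!}\sum_{w\in S_a}\prod_i(1-z^{k_i})\cdot\calG_w(u),
\label{E-Green}
\end{equation}
where the $k_i$ are the cycle lengths of $w$. For $\GL$ this is the
specialization $p_k\mapsto(1-z^k)/(1-q^{-k})$ of the Hall-Littlewood
functions with parameter $q^{-1}$ \cite[III.2, Example 1, and III.7]{Mac}.
The Green functions of $\UU$ are obtained by replacing $q$ with $-q$
\cite{Ka}.

Apply (\ref{char-formula}) to $E$. The value $E(tu)$ depends only on the
restriction of $u$ to $\ker(t-1)$. On that factor of $C_t$ we use
(\ref{E-Green}) and (\ref{orthogonality}). On the other factors we use
(\ref{degree}). The result is
\[
  \frac1{|G_n|}\sum_gE(g)R_T^\theta(g)
  =\frac1{|T|}\sum_{t\in T}\theta(t)\prod_{i:\,t_i=1}(1-z^{k_i})
  =\prod_i\Bigl(\delta_{\theta_i,1}-\frac{z^{k_i}}{|T_i|}\Bigr).
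\]
For both families, (\ref{degree}) can be written as
\begin{equation}
  \frac{R_T^\theta(1)}{|G_n|}
  =(-1)^nv^{-\binom n2}\prod_i\frac{-1}{|T_i|},\qquad
  \frac{-1}{|T_i|}=\frac{\eta^{k_i}}{1-v^{k_i}}.
\label{R1}
\end{equation}
Therefore, with $\zeta=\eta/z$,
\[
  \hat E=(-z)^nv^{\binom n2}\prod_{\text{cycles of }w_1}
  \bigl(1+\zeta^{k_i}(1-v^{k_i})\bigr).
\]
The weight of $w_1$ in (\ref{average}) is proportional to
$\chi^\lambda(w_1)\prod_i(1-v^{k_i})^{-1}$. The Frobenius character
formula now gives
\[
  \omega_\chi(E)=(-z)^nv^{\binom n2}
  \frac{s_\lambda(\zeta,1,v,v^2,\ldots)}{s_\lambda(\bsv)}
  =(-z)^nv^{\binom n2}\sum_j\zeta^j
  \frac{s_{\lambda/(j)}(\bsv)}{s_\lambda(\bsv)}.
\]
By the $q$-binomial theorem, $E=\sum_j(-z)^{n-j}v^{\binom{n-j}2}B_j$.
Comparing powers of $z$, we find
\begin{equation}
  \eta^jv^{-j(n-j)}\omega_\chi(B_j)
  =(-1)^jv^{\binom j2}\frac{s_{\lambda/(j)}(\bsv)}{s_\lambda(\bsv)}.
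\label{Bj}
\end{equation}

Take $N\ge1$ and $x_i$ as in (\ref{s-Vandermonde}). By the Jacobi-Trudi
formula and (\ref{h-pi}), the right hand side of (\ref{Bj}) equals
\[
  v^{-j(N-1)}\,\pi_{N-1+j}[x_1,\ldots,x_N],
\]
where the brackets denote the divided difference. Newton's expansion
\[
  \frac1{\xi-x}=\sum_{b\ge0}\frac{\pi_b(x)}{\pi_{b+1}(\xi)}
\]
terminates at every $x=x_i$. Its divided difference is
\[
  \frac{\pi_N(\xi)}{\prod_i(\xi-x_i)}
  =\sum_{j\ge0}\frac{\pi_N(\xi)}{\pi_{N+j}(\xi)}
   \,\pi_{N-1+j}[x_1,\ldots,x_N].
\]
Put $\xi=v^{N-1}/y$. Then
$\pi_N(\xi)/\pi_{N+j}(\xi)=y^jv^{-j(N-1)}/(vy;v)_j$, so the right hand side
is $\omega_\chi(Y(y))$. The left hand side is the product in
(\ref{Y-eigenvalue}).
\end{proof}

The last step is a $q$-version of the generating series of complete
shifted symmetric functions \cite{OO}. The coefficient of $y$ in
(\ref{Y-eigenvalue}) shows that
\begin{equation}
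  X_n=\eta v^{1-n}\Bigl(K+\frac{v^n-1}{v-1}\Bigr)
  \quad\text{satisfies}\quad
  \omega_\chi(X_n)=\Phi_1(\lambda).
\label{Xn}
\end{equation}

\subsection{Hurwitz numbers as partition functions}

It remains to treat the unipotent factors. By (\ref{degree}) and
(\ref{R1}),
\[
  \widehat{\uni}=v^{\binom n2}\sgn(w).
\]
The eigenvalues of $s$ fall into orbits under $x\mapsto x^v$. The number
$N_d$ of orbits of size $d$ in $\overline{\FF}_q^{\,\times}$ is determined
by $\sum_{d\mid k}dN_d=|v^k-1|$. A character $\chi$ assigns a partition to
each orbit, and $\lambda$ is the partition at the orbit $\{1\}$.

Consider an orbit of size $d$ with partition $\mu$, and let $\bsv^d$ be
the specialization $\bsv$ with $v$ replaced by $v^d$. The orbit contributes
$d|\mu|$ to $n$ and a factor $s_\mu(\bsv^d)^2$ to $D_\chi^2$. A $k$-cycle
of $S_{|\mu|}$ is a $dk$-cycle of $w$. Hence the factor that the orbit
contributes to the average (\ref{average}) of $\sgn(w)$ is
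\[
  (-1)^{(d-1)|\mu|}\frac{s_{\mu'}(\bsv^d)}{s_\mu(\bsv^d)}
  =(-1)^{(d-1)|\mu|}v^{d\kappa(\mu)/2}.
\]
We insert this and Lemma \ref{lem-Y} into (\ref{Frobenius}), and use
$|G_n|_p^2=v^{2\binom n2}$. This proves the following result.

\begin{theorem}
\label{thm-crystal}
Let $G_n=\GL_n(q)$ and $v=q$, or let $G_n=\UU_n(q)$ and $v=-q$.
For all $h,l,m\ge0$,
\begin{multline}
  \sum_{n\ge0}Q^nv^{(2-2h-l)\binom n2}
  H_{h,l}\bigl(G_n;Y(y_1),\ldots,Y(y_m)\bigr)\\
  =Z_{h,l}(v;Q,\bst)\prod_{d\ge1}
  Z_{h,l}\bigl(v^d;(-1)^{l(d-1)}Q^d,\bszero\bigr)^{N_d-\delta_{d,1}},
\label{main-GL}
\end{multline}
where $t_k=(y_1^k+\cdots+y_m^k)/k$.
\end{theorem}

The product over $d$ does not depend on $\bst$. Since $m$ is arbitrary,
the left hand sides determine $Z_{h,l}(v;Q,\bst)$, up to this factor, as a
series in independent variables $t_k$. The second set of potentials of
\cite{T13} is also present, because the expansion of (\ref{Y-eigenvalue})
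at $y=\infty$ is
\[
  v^{-|\lambda|}\exp\Bigl(\sum_{k\ge1}\frac{y^{-k}}k
  \Phi_{-k}(\lambda)\Bigr).
\]

Up to elementary prefactors and sign changes of the times, $Z_{0,0}$ is a
tau function of the 1D Toda hierarchy \cite{NT}. In the same sense,
$Z_{0,1}$ with both sets of potentials is a tau function of the
Ablowitz-Ladik hierarchy \cite[Theorems 2 and 4]{T13}. These statements
are identities between series whose coefficients are rational in the
parameter, with poles only at zero and at roots of unity. They therefore
remain true at $v=\pm q$.

\begin{corollary}
In $\GL_n(q)$ and in $\UU_n(q)$, count the tuples $(g_1,\ldots,g_m)$
according to the dimensions of their fixed spaces. The generating function
(\ref{main-GL}) of the tuples with product $1$ is a tau function of the 1D
Toda hierarchy in the above sense. That of the tuples with unipotent
product is a tau function of the Ablowitz-Ladik hierarchy.
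\end{corollary}

\subsection{Bilinear equations}

We now derive closed equations for $h=0$ and every $l$. For a weight
$\rho$ on a set of numbers $x$, put
\[
  \tau_N[\rho]=\sum_{\{x_1,\ldots,x_N\}}\Delta(x)^2\prod_{i=1}^N\rho(x_i)
  =\det\Bigl(\sum_xx^{i+j}\rho(x)\Bigr)_{i,j=0}^{N-1}.
\]
If $\rho$ depends on $t$ through a factor $e^{tx}$, the Desnanot-Jacobi
identity gives the classical relations
\begin{gather}
  \tau_N\,\partial_t^2\tau_N-(\partial_t\tau_N)^2=\tau_{N+1}\tau_{N-1},
\label{Hankel-1}\\
  \tau_N[x\rho]\,\tau_N[x^{-1}\rho]-\tau_N[\rho]^2
  =\tau_{N+1}[x^{-1}\rho]\,\tau_{N-1}[x\rho].
\label{Hankel-2}
\end{gather}

\begin{theorem}
\label{thm-bilinear}
Put $Z(Q,\bst)=Z_{0,l}(v;Q,\bst)$, $t^\pm_k=v^{\pm k}t_k$ and
$c=\exp\sum_kt_k(v^k-1)$. Then
\begin{gather}
  Z\,\partial_{t_1}^2Z-(\partial_{t_1}Z)^2
  =cQ\,Z(v^lQ,\bst^+)Z(v^{-l}Q,\bst^-),
\label{Toda-Z}\\
  Z(vQ,\bst)Z(v^{-1}Q,\bst)-Z^2
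  =v^{-1}cQ\,Z(v^{l-1}Q,\bst^+)Z(v^{1-l}Q,\bst^-).
\label{dToda-Z}
\end{gather}
Equation (\ref{dToda-Z}) and the condition $Z(0,\bst)=1$ determine all the
Hurwitz numbers of genus $0$ in Theorem \ref{thm-crystal}. Moreover, the
series $F(t)=\sum_nQ^n\langle e^{tX_n}\rangle_{G_n}$ satisfies
\begin{equation}
  FF''-(F')^2=Qe^{(v-1)t}F(vt)F(t/v).
\label{Toda-F}
\end{equation}
\end{theorem}

\begin{proof}
On the points $x=v^a$, $a\ge0$, take
\[
  \rho(x)=\frac{Q^av^{l\binom a2}}{(v;v)_a^2}\exp\sum_kt_kx^k.
\]
In the notation of (\ref{s-Vandermonde}) we have
\begin{gather*}
  \sum_ia_i=|\lambda|+\binom N2,\qquad
  \sum_i\binom{a_i}2=\frac{\kappa(\lambda)}2+(N-1)|\lambda|+\binom N3,\\
  \sum_ix_i^k=v^{k(N-1)}\Phi_k(\lambda)+\frac{v^{kN}-1}{v^k-1}.
\end{gather*}
Hence
\[
  \tau_N=v^{(2+l)\binom N3}Q^{\binom N2}
  \exp\Bigl(\sum_kt_k\frac{v^{kN}-1}{v^k-1}\Bigr)
  Z^{(N)}\bigl(v^{l(N-1)}Q,\,(v^{k(N-1)}t_k)_k\bigr),
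\]
where $Z^{(N)}$ is the sum (\ref{Z-def}) over partitions with at most $N$
rows. Multiplying $\rho$ by $x$ replaces $Q$ with $vQ$.

Substitute this into (\ref{Hankel-1}) and (\ref{Hankel-2}), and take the
arguments of $Z^{(N)}$ as new variables. We obtain (\ref{Toda-Z}) and
(\ref{dToda-Z}), with $Z^{(N)}$ on the left and $Z^{(N+1)}Z^{(N-1)}$ on
the right. Since $Z^{(N)}\equiv Z\pmod{Q^{N+1}}$, we may let $N\to\infty$.

In (\ref{dToda-Z}) the coefficient of $Q^n$ in $Z$ first appears with the
nonzero factor $v^n+v^{-n}-2$. So the equation is a recursion. With $v^d$
in place of $v$, it also determines the other factors in (\ref{main-GL}).

Finally, by (\ref{D-product}) and (\ref{Xn}), $F(t)$ is
$Z_{0,0}(v;Q,(t,0,0,\ldots))$ times a series in $Q$ alone. This factor
cancels from (\ref{Toda-Z}) when $l=0$.
\end{proof}

\begin{remark}
Put $v=1+\epsilon$ and $t_1=\beta/\epsilon^2$, set the other $t_k$ equal
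to zero, and replace $Q$ by $\epsilon^2e^{-\beta/\epsilon}Q$. As
$\epsilon\to0$, the series $Z_{0,0}$ tends to $\calH(Q)$ and
(\ref{Toda-Z}) becomes (\ref{Sn-Toda}). Equations of the type
(\ref{dToda-Z}) also occur in non-autonomous cluster integrable systems
\cite{BGM}.
\end{remark}

\begin{remark}
Up to normalization, $Z_{h,l}(v;Q,\bszero)$ is the Gromov-Witten partition
function of a sum of line bundles of degrees $-l$ and $2h-2+l$ on a curve
of genus $h$ \cite{BP}. For $h=0$, the number of unipotent factors is thus
the index of the local geometry $X_l$ of \cite{T13}. For $(h,l)=(1,0)$,
Theorem \ref{thm-crystal} reduces the Hurwitz numbers to the correlation
functions that Bloch and Okounkov \cite{BO} expressed by theta functions.
\end{remark}

\section{Symplectic and orthogonal groups}

\subsection{Transvections and reflections}

From now on $q$ is odd. We first compute the functions $\hat f$ needed in
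(\ref{average}). The reflections of $\OO^\pm_{2n}(q)$ lie outside the
identity component, so there we use $K^2$.

\begin{lemma}
\label{lem-hat}
\quad
\begin{itemize}
\item[\rm(i)] In $\Sp_{2n}(q)$, the function $f=1+K$ is uniform, and
$\hat f=q^n\varepsilon(w)$.
\item[\rm(ii)] In $\OO^\pm_{2n}(q)$, the function $f=K^2$ is uniform, and
\[
  \hat f=q^{2n-2}\sum_i(q-\delta_i)^2.
\]
The sum is over the cycles of length one of $w_1$, and the $\delta_i$ are
their signs.
\item[\rm(iii)] In $\SO_{2n+1}(q)$, let $f$ be the sum of the matrices
$-r$, where $r$ runs over the reflections of $\OO_{2n+1}(q)$. Then $f$ is
uniform, and $\hat f=\pm q^n\varepsilon(w_1)$ with a sign that depends
only on $s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use the description of Green functions by the Springer
correspondence \cite{S83,S95}, \cite[Section 2.8]{GM}. Suppose that
$\varphi\in\operatorname{Irr}W$ corresponds to a unipotent class with the
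trivial local system, and that the Springer fibres over this class have
dimension $b$. Then $q^{-b}|W|^{-1}\sum_w\varphi(w)\calG_w$ is the trace
function of the intersection cohomology complex of the closure of the
class.

For the identity class, $\varphi=\sgn$ and $b=n^2$. For the class of
transvections, $\varphi=\sgn\cdot\varepsilon$ and $b=n^2-n$. The closure of
the latter class is the quotient of the natural module by $\pm1$. It is
rationally smooth, so its trace function is its characteristic function,
which is $1+K$. Apply (\ref{orthogonality}) to these two functions and
divide. This gives (i).

For (ii) and (iii), note that by (\ref{char-formula}) and (\ref{degree})
the term with a given $t$ and $u=1$ contributes
\begin{equation}
  f(t)\,\theta(t)\,e(G)e(C_t)\,\frac{|G|_p}{|C_t|_p}
\label{ss-term}
\end{equation}
to $\hat f$.

(ii) If $g\neq1$ is a product of two reflections, then $\Pi=\operatorname{im}(g-1)$ is a
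plane. For any $g$ such that $\Pi$ is a plane, $K^2(g)$ is the number of
anisotropic lines in $\Pi$. Indeed, $rg$ is a reflection exactly when the
root of $r$ lies in $\Pi$. There are two cases with $K^2(g)\ne0$.
\begin{itemize}
\item The plane is nondegenerate of type $\delta$. Then $g\in\SO(\Pi)$ is
semisimple and $K^2(g)=q-\delta$.
\item The plane has a one-dimensional radical. This happens exactly when
$g$ is unipotent of Jordan type $(3,1^{2n-3})$, and then $K^2(g)=q$.
\end{itemize}
Hence $K^2$ is uniform.

The elements of the first kind in $T$ are the nontrivial elements of the
factors $T_i$ of length one. For them
$C_t=\SO(\Pi)\times\SO(\Pi^\perp)$, so $e(C_t)=e(G)$ and
$|G|_p/|C_t|_p=q^{2n-2}$. By (\ref{ss-term}),
\[
  \hat f=q^{2n-2}\sum_{i:\,k_i=1}(q-\delta_i)^2\,\delta_{\theta_i,1}+C(w),
\]
where $C(w)$ does not depend on $\theta$. It consists of the contribution
of the unipotent elements and the term $-q^{2n-2}\sum_{k_i=1}(q-\delta_i)$.

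We claim that $C(w)=0$. For large $q$ the dual torus contains an element
$s$ with $2n$ distinct eigenvalues. For the corresponding $\theta$, the
character $\pm R_T^\theta$ is irreducible and is not invariant under
$\OO^\pm_{2n}(q)$. The induced character is therefore irreducible, and it
vanishes on the reflections. So $K$ acts on it as zero, and $\hat f=0$.
Since all $\theta_i$ are nontrivial, $C(w)=0$ for large $q$. For odd $q$,
the Green functions and the sizes of the unipotent classes are given by
polynomials in $q$ \cite{S83,S95}. Thus $\calG_w(1)C(w)$ is a polynomial in
$q$, and it vanishes identically.

(iii) The matrices $-r$ are semisimple, so $f$ is uniform. The torus
contains exactly one of them, namely the element $t$ with all $t_i=-1$.
Its connected centralizer is the group $\SO_{2n}$ of type
$\varepsilon(w)$. By (\ref{ss-term}),
\[
  \hat f=q^n\prod_i\delta_i\theta_i(-1).
\]
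The cycles of $w_1$ contribute $\varepsilon(w_1)$. On a cycle where $s=-1$,
the character $\theta_i$ is quadratic, and
\[
  \delta_i\theta_i(-1)=\delta_i(-1)^{(q^{k_i}-\delta_i)/2}
  =(-1)^{k_i(q-1)/2}.
\]
The product of these signs depends only on $\dim\ker(s+1)$. The remaining
cycles form a maximal torus of a product $L$ of linear and unitary groups
determined by $s$. On this torus $\theta$ is the restriction of a fixed
linear character of $L$, and the product of the $\delta_i$ is the type of
the orthogonal space on which $L$ acts. So their contribution also depends
only on $s$.
\end{proof}

\subsection{Symbols as particle configurations}

A \emph{symbol} is an ordered pair $\Lambda=(A,B)$ of finite sets of
non-negative integers, called its rows. It is taken up to the shift that
adds $1$ to every entry and then adjoins $0$ to both rows. Put
$M=|A|+|B|$. List the entries as $a_1\le\cdots\le a_M$. Let $\sigma_i=1$
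for an entry of $A$ and $\sigma_i=-1$ for an entry of $B$. Define
\begin{equation}
  x_i=\sigma_iq^{a_i},\qquad
  \gamma_k=\left\lfloor\frac{(k-1)^2}4\right\rfloor,\qquad
  \Gamma_M=\sum_{k=0}^{M-1}\gamma_k.
\label{x-def}
\end{equation}
Thus $\gamma_{2j}=j(j-1)$ and $\gamma_{2j+1}=j^2$. The rank of $\Lambda$
is $\sum_ia_i-\gamma_M$.

The unipotent characters $\chi_\Lambda$ of a group of rank $n$ are
labelled by the symbols of rank $n$ as follows \cite{L84,AMR}.
\begin{itemize}
\item For $\Sp_{2n}$ and $\SO_{2n+1}$, one takes the symbols with $M$ odd,
up to exchange of the rows.
\item For $\OO^\pm_{2n}$, one takes the symbols with $M$ even and
$(-1)^{(|A|-|B|)/2}=\pm1$.
\end{itemize}
For the orthogonal groups we put $R_w=0$ when $\varepsilon(w)$ differs
from the type of the group.

We need Lusztig's multiplicity formula \cite[Theorem 4.23 and Sections
4.5, 4.6, 4.18]{L84}. An entry is called \emph{single} if it occurs in only
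one row. Let $d$ be the integer part of half the number of singles of
$\Lambda$. The \emph{special} symbol with the same entries has
$\sigma_i=(-1)^{i-1}$. The symbol $\Lambda$ arises from it by moving a set
$J(\Lambda)$ of singles to the other row.

To an irreducible character $E_{\mu,\nu}$ of $W_n$, with $E_{(n),\emptyset}$
trivial, attach the symbol $\Sigma$ whose rows are the $\beta$-sets of
$\mu$ and $\nu$ of sizes $\lceil M/2\rceil$ and $\lfloor M/2\rfloor$. The
formula states that
\begin{equation}
  \frac1{|W_n|}\sum_{w\in W_n}\langle\chi_\Lambda,R_w\rangle E_{\mu,\nu}(w)
  =\pm2^{-d}(-1)^{|J(\Lambda)\cap J(\Sigma)|}
\label{Lusztig}
\end{equation}
if $\Sigma$ has the same entries as $\Lambda$. For all other $(\mu,\nu)$
the left hand side vanishes. The overall sign depends only on $\Lambda$.

Let $\alpha$ and $\beta$ be two specializations of symmetric functions.
Define
\[
  I_\Lambda(\alpha,\beta)=\frac1{|W_n|}\sum_{w\in W_n}
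  \langle\chi_\Lambda,R_w\rangle
  \prod_i\bigl(p_{k_i}(\alpha)+\delta_ip_{k_i}(\beta)\bigr),
\]
where the product is over the cycles of $w$.

\begin{lemma}
\label{lem-det}
With a sign that depends only on $\Lambda$,
\begin{equation}
  I_\Lambda(\alpha,\beta)=\pm2^{-\lfloor M/2\rfloor}
  \det\Bigl(\bigl(h_{a_i-j}(\alpha)\bigr)_{0\le j<\lceil M/2\rceil}\ \Big|\
  \bigl(\sigma_ih_{a_i-j}(\beta)\bigr)_{0\le j<\lfloor M/2\rfloor}\Bigr).
\label{I-det}
\end{equation}
\end{lemma}

\begin{proof}
The product over the cycles equals
$\sum E_{\mu,\nu}(w)s_\mu(\alpha)s_\nu(\beta)$ \cite[I, Appendix B]{Mac}.
Hence (\ref{Lusztig}) is the coefficient of $s_\mu(\alpha)s_\nu(\beta)$ in
$I_\Lambda$.

Expand the determinant by Laplace's rule along the two blocks. A nonzero
term distributes the entries into the rows of a symbol $\Sigma$. The two
minors are $s_\mu(\alpha)$ and $s_\nu(\beta)$. If $U$ is the set of indices
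assigned to the second block, the sign of the term is a constant times
$\prod_{i\in U}(-1)^{i-1}\sigma_i$. We order each repeated entry so that
$\sigma_i=(-1)^{i-1}$ on it. Then the factor $(-1)^{i-1}\sigma_i$ is $-1$
exactly on $J(\Lambda)$. On the singles, $U$ differs from the second row of
the special symbol exactly by $J(\Sigma)$. So the sign is a constant times
$(-1)^{|J(\Lambda)\cap J(\Sigma)|}$.

Each repeated entry can be distributed in two ways with the same result,
and there are $\lfloor M/2\rfloor-d$ repeated entries. This accounts for
the power of $2$.
\end{proof}

Let $\operatorname{Av}_\Lambda(\varphi)$ be the average of $\varphi(w)$
with the weights $\langle\chi_\Lambda,R_w\rangle e(T_w)/|T_w|$, as in
(\ref{average}). Put
\[
  \xi_\Lambda=q^{(1-M)/2}\sum_{i=1}^Mx_i,\qquad
  \varepsilon_\Lambda=(-1)^{\lfloor M/2\rfloor}\prod_{i=1}^M\sigma_i.
\]
For even $M$, the sign $\varepsilon_\Lambda$ is the type of the orthogonal
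group. Part (i) of the next lemma is Lusztig's degree formula. Parts (ii)
and (iii) are the reason for integrability.

\begin{lemma}
\label{lem-eigen}
\quad
\begin{itemize}
\item[\rm(i)] $\displaystyle D_{\chi_\Lambda}=2^{-\lfloor M/2\rfloor}
q^{-\Gamma_M}\left|\frac{\Delta(x)}{\prod_i(q^2;q^2)_{a_i}}\right|$.
\item[\rm(ii)] If $M$ is odd, then
$\operatorname{Av}_\Lambda(\varepsilon)=\varepsilon_\Lambda\xi_\Lambda$.
\item[\rm(iii)] If $M$ is even, then
$\operatorname{Av}_\Lambda\bigl(\sum_{k_i=1}(q-\delta_i)^2\bigr)
=q\,\xi_\Lambda^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\alpha=(1,q^2,q^4,\ldots)$ and $\beta=(q,q^3,q^5,\ldots)$. Then
\[
  p_k(\alpha)+\delta p_k(\beta)=\frac1{1-\delta q^k},\qquad
  \prod_i\frac1{1-\delta_iq^{k_i}}=\frac{e(T_w)}{|T_w|}.
\]
By (\ref{degree}), $D_{\chi_\Lambda}=|I_\Lambda(\alpha,\beta)|$. In the
orthogonal case, the index $2$ of $G^\circ$ in $G$ compensates for the fact
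that only half of $W_n$ occurs.

Use (\ref{h-pi}) with $v=q^2$, and remove the factor $1/(q^2;q^2)_{a_i}$
from row $i$ of (\ref{I-det}). The columns of the two blocks become the
polynomials
\begin{equation}
  (-1)^jq^{-\gamma_{2j}}\pi_j(x^2),\qquad
  (-1)^jq^{-\gamma_{2j+1}}x\,\pi_j(x^2),
\label{columns}
\end{equation}
evaluated at $x=x_i$. Their degrees are $0,1,\ldots,M-1$. This proves (i).

(ii) Let $M=2m+1$. Inserting $\varepsilon(w)$ exchanges $\alpha$ and
$\beta$, so the average is $I_\Lambda(\beta,\alpha)/I_\Lambda(\alpha,\beta)$.
In the numerator multiply row $i$ by $\sigma_i$. The columns are again of
the form (\ref{columns}), but their degrees are now $0,1,\ldots,M-2$ and
$M$. The last column is an odd polynomial, so it has no term of degree
$M-1$. Hence the ratio is
\[
  c_M\prod_i\sigma_i\cdot q^{\gamma_{M-1}-\gamma_M}\sum_ix_i
  =c_M\prod_i\sigma_i\cdot\xi_\Lambda,
\]
where the sign $c_M$ depends only on $M$. For the symbol
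$(\{0,\ldots,m\},\{0,\ldots,m-1\})$ of rank zero, the ratio and
$\xi_\Lambda$ both equal $1$. Thus $c_M=(-1)^m$.

(iii) Let $M=2m\ge2$. Since $(q-\delta)^2/(1-\delta q)=1-\delta q$, the
average is the logarithmic derivative of $I_\Lambda$ in the direction
\[
  \frac\partial{\partial p_1(\alpha)}-q\frac\partial{\partial p_1(\beta)}.
\]
We have $\partial h_k/\partial p_1=h_{k-1}$, so differentiation turns
column $j$ of a block into column $j+1$. Only the last column of each block
gives a nonzero term.

Write $\pi_m(x^2)=x^M+cx^{M-2}+\cdots$. In the Vandermonde determinant,
replacing the column $x^{M-2}$ by $\pi_m(x^2)$ multiplies it by
$c-s_{(1,1)}(x)$. Replacing the column $x^{M-1}$ by $x\pi_m(x^2)$
multiplies it by $c+s_{(2)}(x)$. By (\ref{columns}), the leading
coefficients change by the factors $-q^{2-M}$ and $-q^{1-M}$. The
logarithmic derivative is therefore
\[
  -q^{2-M}\bigl(c-s_{(1,1)}(x)\bigr)+q^{2-M}\bigl(c+s_{(2)}(x)\bigr)
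  =q^{2-M}\Bigl(\sum_ix_i\Bigr)^2=q\,\xi_\Lambda^2.\qedhere
\]
\end{proof}

\subsection{Coupled Toda equations}

\paragraph{First step:}
We reduce the series (\ref{SP-def}) to sums over symbols. For both
$\Sp_{2n}$ and $\OO^\pm_{2n}$ the dual group is orthogonal. In both cases
a remainder consists of an even-dimensional orthogonal space $V'$, a
semisimple element of $\SO(V')$ without eigenvalue $1$, and a unipotent
character $\chi'$ of its centralizer in $\OO(V')$. So the two families
have the \emph{same} set of remainders. If $\varepsilon'$ is the type of
$V'$, then $\varepsilon(w')=\varepsilon'$ for all $w'$.

Let $\chi$ have unipotent part $\Lambda$. By (\ref{average}) and Lemmas
\ref{lem-hat} and \ref{lem-eigen},
\begin{equation}
\begin{aligned}
  \omega_\chi\bigl(q^{-n}(1+K)\bigr)
   &=\varepsilon'\varepsilon_\Lambda\xi_\Lambda&&\text{for }\Sp_{2n}(q),\\
  \omega_\chi\bigl(q^{1/2-n}K\bigr)^2
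   &=\xi_\Lambda^2&&\text{for }\OO^\pm_{2n}(q).
\end{aligned}
\label{eigenvalues}
\end{equation}
In the second case the type of the group is
$\varepsilon'\varepsilon_\Lambda$, and odd powers of $K$ do not contribute
to (\ref{SP-def}). Exchanging the rows of $\Lambda$ changes the sign of
$\xi_\Lambda$ and multiplies $\varepsilon_\Lambda$ by $(-1)^M$.

Let $Z^{\mathrm{odd}}_\pm$ and $Z^{\mathrm{even}}_\pm$ be the following
sums over ordered symbols of the indicated parity:
\begin{align*}
  Z^{\mathrm{odd}}_+&=\frac12\sum_\Lambda D_{\chi_\Lambda}^2
   Q^{\operatorname{rk}\Lambda}e^{t\xi_\Lambda},&
  Z^{\mathrm{odd}}_-&=\frac12\sum_\Lambda\varepsilon_\Lambda
   D_{\chi_\Lambda}^2Q^{\operatorname{rk}\Lambda}e^{t\xi_\Lambda},\\
  Z^{\mathrm{even}}_+&=\sum_\Lambda D_{\chi_\Lambda}^2
   Q^{\operatorname{rk}\Lambda}e^{t\xi_\Lambda},&
  Z^{\mathrm{even}}_-&=\sum_\Lambda\varepsilon_\Lambda
   D_{\chi_\Lambda}^2Q^{\operatorname{rk}\Lambda}e^{t\xi_\Lambda}.
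\end{align*}
Then (\ref{D-product}) and (\ref{eigenvalues}) give
\begin{equation}
  S_\pm=r_\pm(Q)\,Z^{\mathrm{odd}}_\pm,\qquad
  P_\pm=r_\pm(Q)\,Z^{\mathrm{even}}_\pm.
\label{common-factor}
\end{equation}
Here $r_+$ and $r_-$ are the sums of $D_{\chi'}^2Q^{\dim V'/2}$ and of
$\varepsilon'D_{\chi'}^2Q^{\dim V'/2}$ over all remainders.

\paragraph{Second step:}
We write these sums as limits of Hankel determinants. On the points
$x=\sigma q^a$, with $\sigma=\pm1$ and $a\ge0$, take the weights
\[
  \rho_+(x)=\frac{Q^ae^{tx}}{(q^2;q^2)_a^2},\qquad
  \rho_-(x)=\sigma\rho_+(x).
\]
Subsets with $M$ points are ordered symbols with $M$ entries. By Lemma
\ref{lem-eigen}(i),
\begin{equation}
  \tau_M[\rho_\pm]=(\pm1)^{\lfloor M/2\rfloor}2^Mq^{2\Gamma_M}Q^{\gamma_M}
  Z^{(M)}_\pm\bigl(q^{(M-1)/2}t\bigr).
\label{tau-M}
\end{equation}
Here $Z^{(M)}_\pm$ is $Z^{\mathrm{odd}}_\pm$ or $Z^{\mathrm{even}}_\pm$,
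restricted to the symbols that have a representative with $M$ entries.
There are finitely many symbols of each rank. So the restriction disappears
from each coefficient of $Q$ when $M$ is large.

\paragraph{Third step:}
Substitute (\ref{tau-M}) into (\ref{Hankel-1}), and take $q^{(M-1)/2}t$ as
the new variable. The second difference of $\lfloor M/2\rfloor$ is always
odd. Thus
\begin{multline*}
  Z^{(M)}_\pm\,\partial_t^2Z^{(M)}_\pm-\bigl(\partial_tZ^{(M)}_\pm\bigr)^2
  =\pm q^{1-M+2(\gamma_M-\gamma_{M-1})}
   Q^{\gamma_{M+1}-2\gamma_M+\gamma_{M-1}}\\
  \times Z^{(M+1)}_\pm(q^{1/2}t)\,Z^{(M-1)}_\pm(q^{-1/2}t).
\end{multline*}
The monomial on the right is $1$ for odd $M$ and $q^{-1}Q$ for even $M$.
Let $M\to\infty$ in each parity class and multiply by $r_\pm(Q)^2$. By
(\ref{common-factor}) we obtain (\ref{SpO-Toda}).

\paragraph{Fourth step:}
Consider $\SO_{2n+1}(q)$ and the function $f$ of Lemma \ref{lem-hat}(iii).
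By Lemma \ref{lem-eigen}(ii), $\omega_\chi(q^{-n}f)=\pm\xi_\Lambda$. Hence
$\sum_nQ^n\langle\cosh(tq^{-n}f)\rangle$ is $Z^{\mathrm{odd}}_+$ times a
series in $Q$ alone. It agrees with $S_+$ at $t=0$, because
$|\SO_{2n+1}(q)|=|\Sp_{2n}(q)|$. It therefore equals $S_+$ for all $t$.
We arrive at the following result.

\begin{theorem}
\label{thm-SpO}
Let $q$ be odd. For each choice of sign, the generating functions
(\ref{SP-def}) of factorizations into symplectic transvections and
orthogonal reflections satisfy
\begin{align*}
  S_\pm S_\pm''-(S_\pm')^2&=\pm P_\pm(q^{1/2}t)P_\pm(q^{-1/2}t),\\
  P_\pm P_\pm''-(P_\pm')^2&=\pm q^{-1}Q\,S_\pm(q^{1/2}t)S_\pm(q^{-1/2}t).
\end{align*}
Moreover, the number of factorizations of $1$ into $2m$ reflections in
$\OO_{2n+1}(q)$ equals the number of factorizations of $1$ in
$\Sp_{2n}(q)$ into $2m$ factors, each a transvection or the identity.
\end{theorem}

\begin{remark}
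These equations determine the numbers of factorizations of all lengths
from those of length at most three. Indeed, $S_+(0)$, $P_\pm(0)$ and
$S_-'(0)$ are invertible series in $Q$, and the coefficient of $t^{2k}$ in
each equation is a recursion. The only degenerate case is $k=1$ in the
equation for $S_-$, where $S_-^{(2k+1)}(0)$ comes with the factor $2k-2$.

For example, the equations give $P_+(0)=S_+(0)=S_+''(0)$ and
$P_+''(0)=q^{-1}QS_+(0)$, and then
\[
  S_+^{(4)}(0)=\bigl(1+(1+q^{-2})Q\bigr)S_+(0).
\]
Thus the coefficient of $1$ in $(1+K)^4$ for $\Sp_{2n}(q)$ is
\[
  q^{4n}+(q^2+1)\,q^{2n-1}(q^{2n}-1).
\]
\end{remark}

\begin{remark}
For a fixed defect $|A|-|B|$, the sum over symbols is a sum over pairs of
partitions. It has the form of a five-dimensional $\UU(2)$ instanton sum
whose two Coulomb parameters have opposite signs. The sum over defects runs
over the cuspidal unipotent characters. It plays the role of the sum over
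charges in the dual partition function of Nekrasov and Okounkov \cite{NO}.
\end{remark}

\end{document}
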